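# Separating sub-actions: a sharp exponent and an open–dense dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garibaldi, Lopes and Thieullen proved that, on a transitive subshift of finite type, the defect of a generic Hölder sub-action vanishes only on the Aubry set. We determine how large the defect can be made. It is always bounded above by a multiple of an explicit function $\Delta_A$. For expanding maps and locally maximal hyperbolic sets, we construct sub-actions with defect at least $c_\kappa\Delta_A^\kappa$ for all $\kappa>1+D$, where $D$ is a dimension attached to the Aubry set. On one-sided subshifts of finite type, this range is optimal for every Aubry set that is not itself of finite type. We also show that the non-separating sub-actions form a σ-porous set, determine exactly when "generic" can be improved to "open and dense", and extend existence and genericity to Walters potentials.

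## 1. Introduction

Let $T$ be a continuous self-map of a compact metric space $(X,d)$, and let $A\in C(X)$. Let $\bar A$ be the minimum of $\int A\,d\mu$ over invariant probability measures. The *defect* of a function $u$ is
$$R_u=A-\bar A+u-u\circ T .$$
A *sub-action* is a continuous $u$ with $R_u\ge0$. Its *contact locus* $\{R_u=0\}$ is non-empty, since $R_u$ has zero integral for a minimizing measure.

The *Aubry set* $\Omega(A)$ consists of the points $x$ such that, for every $\varepsilon>0$, there are $y\in X$ and $n\ge1$ with
$$d(x,y)<\varepsilon,\qquad d(x,T^ny)<\varepsilon,\qquad \Big|\sum_{i<n}(A-\bar A)(T^iy)\Big|<\varepsilon .$$
It lies in every contact locus, because $0\le R_u(y)\le\sum_{i<n}(A-\bar A)(T^iy)+u(y)-u(T^ny)$. A sub-action is *separating* if its contact locus equals $\Omega(A)$.

### 1.1 Previous results

Garibaldi, Lopes and Thieullen [GLT] proved that, for a $\theta$-Hölder potential on a transitive subshift of finite type, separating sub-actions exist and are generic among $\theta$-Hölder sub-actions. They also state this for transitive expanding maps. See also the monograph [Ga]. This is still the form of the theorem in the 2026 survey [Lo].

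There are qualitative analogues for Markov chains on the interval [LMST], in weak KAM theory [FS, Za], and for Lyapunov functions, which correspond to $A=0$ [FP]. More is known when the minimizing set consists of hyperbolic periodic orbits [YH, Be]. I know of no previous quantitative lower bound for the defect that is valid for arbitrary Aubry sets.

Sub-actions that need not be separating exist more generally. They exist for Walters potentials on transitive systems with a weak local product structure [B1], and in the Lipschitz class on locally maximal hyperbolic sets [B2, STY]. Among concave moduli of continuity, the Dini condition is the exact threshold for their existence [JZZ, JZ].

### 1.2 Conventions

A *cycle* is a sequence $\gamma=(x_i)_{i\in\mathbb Z/n}$ in $X$, with $n\ge1$. Its *jumps* are $e_i=d(Tx_i,x_{i+1})$. We write
$$J(\gamma)=\sum_i e_i,\qquad f(\gamma)=\sum_i f(x_i).$$
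A periodic orbit $O$ is regarded as a cycle with $J=0$. Our hyperbolicity assumption is the following closing property.

**(E)** There are $K\ge1$, $\varepsilon_0>0$ and $\rho\in(0,1)$ such that, for every cycle of length $n$ with all jumps at most $\varepsilon_0$, there is $y=T^ny$ with
$$d(x_i,T^iy)\le K\max_{j\in\mathbb Z}\rho^{|j|}e_{i+j}\qquad(0\le i<n).$$

Lemma 5 verifies (E), without transitivity, for two classes of systems.

* **(i)** Open maps for which there are $\xi>0$ and $\lambda<1$ with $d(x,y)\le\lambda\, d(Tx,Ty)$ whenever $d(x,y)\le\xi$. These include one-sided subshifts of finite type with the metric $d(x,y)=\lambda^{\min\{k:\,x_k\ne y_k\}}$.
* **(ii)** Locally maximal hyperbolic sets of $C^1$ diffeomorphisms, and two-sided subshifts of finite type.

We state the results for Lipschitz functions. **The $\theta$-Hölder case follows by replacing $d$ with $d^\theta$.** This preserves (E) and the Lipschitz property of $T$, replaces $\lambda$ by $\lambda^\theta$, and divides dimensions by $\theta$.

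Let $\operatorname{Sub}(A)$ be the closed convex set of Lipschitz sub-actions, with the norm $\|u\|=\|u\|_\infty+\operatorname{Lip}(u)$. Put
$$\Delta_A(x)=\inf_{O\text{ periodic}}\big\{d(x,O)+(A-\bar A)(O)\big\}.$$
For a closed set $Y$, let $P_r(Y)$ be the set of periodic points outside $Y$ whose whole orbit lies in $\{d(\cdot,Y)\le r\}$. Define
$$D(Y)=\lim_{r\to0}\overline{\dim}_B\,P_r(Y),$$
where $\overline{\dim}_B$ is upper box dimension and $\overline{\dim}_B\,\emptyset=0$. Topological entropy is denoted by $h$.

### 1.3 New results

**Theorem A (power-law separation).** *Let $T$ be Lipschitz and satisfy (E). Let $A$ be Lipschitz, and put $\Omega=\Omega(A)$.*

1. *The zero set of $\Delta_A$ is $\Omega$. Every $u\in\operatorname{Sub}(A)$ satisfies $R_u\le C_u\Delta_A$. There are $c>0$ and a bounded family $(u_x)_{x\in X}$ in $\operatorname{Sub}(A)$ with $R_{u_x}(x)\ge c\,\Delta_A(x)$.*
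2. *For a dense set of $u\in\operatorname{Sub}(A)$, there are constants $c_{u,\kappa}>0$ such that*
$$R_u\ge c_{u,\kappa}\,\Delta_A^{\kappa}\quad\text{on }X,\qquad\text{for every }\kappa>1+D(\Omega).$$
3. *If $P_r(\Omega)=\emptyset$ for some $r>0$, then some $u\in\operatorname{Sub}(A)$ satisfies $R_u\ge c\,d(\cdot,\Omega)$ with $c>0$.*
4. *In case (i), $D(\Omega)\le h(\Omega)/\log(1/\lambda)$. In case (ii), $D(\Omega)\le C\,h(\Omega)$, with $C$ depending only on the system.*

Part 1 says that $\Delta_A$ is the best separation achievable at each individual point. Part 2 says how nearly one sub-action can achieve it at all points. In cases (i) and (ii), a zero-entropy Aubry set gives $c_\varepsilon\Delta_A^{1+\varepsilon}\le R_u\le C\Delta_A$ for all $\varepsilon>0$.

**Theorem B (sharpness).** *Let $X$ be a one-sided subshift of finite type. Let $Y$ be the Aubry set of some Lipschitz function, and suppose that $Y$ is not of finite type. Let $\psi\in C(X)$ be positive off $Y$. Then there is a Lipschitz $A$ with $\Omega(A)=Y$ such that every function $u$ with $R_u\ge0$, continuous or not, satisfies*
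$$\inf_{X\setminus Y}\frac{R_u}{\Delta_A^{\,1+D(Y)}}=0\qquad\text{and}\qquad\inf_{X\setminus Y}\frac{R_u}{\psi}=0 .$$
*This applies to every irreducible subshift $Y\subset X$ that is not of finite type, and then $D(Y)=h(Y)/\log(1/\lambda)$.*

For such an irreducible $Y$, the exponents that work for all $\theta$-Hölder potentials with Aubry set $Y$ are therefore exactly
$$\kappa>1+\frac{h(Y)}{\theta\log(1/\lambda)} .$$
The statement about $\psi$ shows that no lower bound in terms of $d(\cdot,Y)$ alone works for all these potentials. Sharpness is not claimed outside the symbolic setting.

A subset $F$ of a metric space is *porous* if there is $\alpha>0$ with the following property: for all $u\in F$ and $0<r\le1$, some open ball of radius $\alpha r$, centred within distance $r$ of $u$, misses $F$. A countable union of porous sets is *σ-porous*, and is in particular meagre.

**Theorem C (size of the set of separating sub-actions).** *Let $T$ be continuous and satisfy (E). Let $A$ be Lipschitz, and put $\Omega=\Omega(A)$.*

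1. *Lipschitz separating sub-actions exist, and the non-separating ones form a σ-porous subset of $\operatorname{Sub}(A)$.*
2. *Suppose also that $T$ is Lipschitz and has finitely many fixed points. Then the interior in $\operatorname{Sub}(A)$ of the set of separating sub-actions is*
$$\{u:\ R_u\ge c\,d(\cdot,\Omega)\text{ for some }c>0\}.$$
*Exactly one of the following holds.*
   * *(a) There is $c>0$ such that $(A-\bar A)(O)\ge c\sum_{x\in O}d(x,\Omega)$ for all periodic orbits $O$. In this case the interior is dense.*
   * *(b) The non-separating sub-actions are dense. For each $\psi\in C(X)$ positive off $\Omega$, a generic $u$ has $\inf_{X\setminus\Omega}R_u/\psi=0$.*
3. *On a one-sided subshift of finite type, an Aubry set $Y$ is of finite type if and only if (a) holds for every Lipschitz $A$ with $\Omega(A)=Y$.*

The last theorem needs no Hölder regularity and no exponential estimates. A potential is *Walters* if, for each $\varepsilon>0$, there is $\zeta>0$ such that its sums along any two $\zeta$-close orbit segments of equal length differ by at most $\varepsilon$. We use the following weak form of shadowing.

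**(G)** For each $\zeta>0$ there is $\eta>0$ such that any concatenation of two finite orbit segments, with a jump of at most $\eta$ between them, is $\zeta$-shadowed by an orbit segment.

**Theorem D (Walters potentials).** *Let $T$ be continuous and satisfy (G). If a Walters potential has a sub-action, then it has a separating one. The non-separating ones form a σ-porous subset of the continuous sub-actions, in the uniform norm.*

Bousch [B1] proved that Walters potentials have sub-actions for transitive surjections with his weak local product property, which implies (G). Theorem D therefore covers his whole class.

On an infinite basic set, [JZ, Theorem 1.1] shows that all functions with a given concave Dini modulus are Walters and have sub-actions, while every other concave modulus admits a function with no sub-action. So the Dini condition is also the exact threshold for separating sub-actions.

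**Remark.** The holonomic model of [GLT] is included. As explained in [GLT, §§3–4], a Hölder potential $A$ on the natural extension reduces to the one-sided potential $x\mapsto\min_y A(\hat\sigma(y,x))$, with the same sub-actions and Aubry set. The projected holonomic contact locus is $\sigma(\{R_u=0\})$. A sub-action that is separating in our sense is thus separating in theirs.

## 2. Separation without hyperbolicity

In this section $T$ and $A$ are only continuous. The first lemma is a standard weak KAM construction. Jump penalties of this kind are used in [B2, FP, STY].

**Lemma 1.** *Let $f$ be bounded and $M\ge0$. If $f(\gamma)+MJ(\gamma)\ge0$ for all cycles, then $f\ge u\circ T-u$ for some $u$ with $\operatorname{Lip}(u)\le M$.*

*Proof.* Fix $o\in X$. Let $u(y)$ be the infimum of
$$\sum_{i<n}\big[f(x_i)+M\,d(Tx_i,x_{i+1})\big]$$
over all $n\ge1$ and all sequences with $x_0=o$, $x_n=y$. Replacing $x_n$ by $o$ gives a cycle, so $u\ge-M\operatorname{diam}X$. Each sum is $M$-Lipschitz in $y$, hence so is $u$. Appending $Ty$ to a sequence gives $u(Ty)\le u(y)+f(y)$. ∎

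Suppose now that some $u_0\in\operatorname{Sub}(A)$ exists. Define the *cost* of a cycle, and the least cost through a point, by
$$S(\gamma)=R_{u_0}(\gamma)+J(\gamma),\qquad \delta(x)=\inf\{S(\gamma):\gamma\text{ passes through }x\}.$$
The function $\delta$ is bounded and non-negative. Put $Z=\{\delta=0\}$.

For $u\in\operatorname{Sub}(A)$ and $w=u-u_0$, we have $R_u(\gamma)=R_{u_0}(\gamma)+\sum_i[w(x_{i+1})-w(Tx_i)]$. Hence
$$R_u(\gamma)\le\max\{1,\operatorname{Lip}(u-u_0)\}\,S(\gamma).\tag{1}$$

Let $\mathcal B$ be the bounded set of $u\in\operatorname{Sub}(A)$ with $\operatorname{Lip}(u-u_0)\le1$ and $\|u-u_0\|_\infty\le\operatorname{diam}X$. Applying Lemma 1 to $R_{u_0}-f$ and adding a constant gives a converse to (1). For bounded $f\ge0$,
$$f(\gamma)\le S(\gamma)\text{ for all cycles}\quad\Longrightarrow\quad R_u\ge f\text{ for some }u\in\mathcal B.\tag{2}$$

Our power-law bounds come from the following count.

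**Lemma 2.** *Let $t>0$, and suppose that $E\subset\{\delta\ge t\}$ is covered by $N$ sets of diameter at most $t/2$. Then every cycle $\gamma$ has at most $2NS(\gamma)/t$ indices $i$ with $x_i\in E$.*

*Proof.* It suffices to treat $N=1$. The visits to $E$ cut $\mathbb Z/n$ into arcs $[p,q)$ with $x_p,x_q\in E$. The cycle $(x_p,\dots,x_{q-1})$ passes through $x_p$, so
$$t\le\sum_{p\le i<q}\big[R_{u_0}(x_i)+e_i\big]+d(x_q,x_p).$$
Each arc therefore contributes at least $t/2$ to $S(\gamma)$. ∎

Let $\mathcal N(t)$ be the least number of sets of diameter at most $t$ needed to cover $X$. Put
$$t_0=1+\sup\delta,\qquad t_k=2^{-k}t_0,\qquad E_k=\{t_k<\delta\le t_{k-1}\}\quad(k\ge1).$$

**Proposition 3.** *Suppose that $\operatorname{Sub}(A)\ne\emptyset$.*

1. *For every $x$, $\delta(x)=\max_{u\in\mathcal B}R_u(x)$. The set $Z$ lies in the contact locus of every Lipschitz sub-action.*
2. *Some $u_*\in\mathcal B$ has contact locus exactly $Z$ and satisfies*
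$$R_{u_*}\ge\frac{\delta}{8\,\mathcal N(\delta/4)\,\log_2^2(2t_0/\delta)}\qquad\text{on }X\setminus Z.$$

*Proof.* By (1), $R_u\le\max\{1,\operatorname{Lip}(u-u_0)\}\,\delta$. A cycle visiting $x$ exactly $j\ge1$ times splits into $j$ cycles through $x$, with the same total cost. So (2) applies to $f=\delta(x)\mathbf 1_{\{x\}}$. This proves part 1.

For part 2, take
$$f=\sum_{k\ge1}\frac{t_k}{4k^2\mathcal N(t_k/2)}\mathbf 1_{E_k}.$$
Lemma 2 gives $f(\gamma)\le\sum_k(2k^2)^{-1}S(\gamma)\le S(\gamma)$, so (2) applies. On $E_k$ we have $t_k\ge\delta/2$ and $k\le\log_2(2t_0/\delta)$, which gives the bound. ∎

Thus $\Omega(A)\subset Z$. Equality needs some assumption on $T$. For example, take $A=0$ and a circle homeomorphism with exactly one fixed point. All sub-actions are then constant, while $\Omega(A)$ is a single point.

**Lemma 4.** *Consider the sub-actions belonging to a normed space of functions with $\|\cdot\|\ge\|\cdot\|_\infty$. If one of them, $u_*$, is separating, then the non-separating ones form a σ-porous subset.*

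*Proof.* Let $F_j$ be the set of sub-actions $u$ such that $\|u-u_*\|\le j$ and $R_u$ vanishes somewhere on $\{R_{u_*}\ge1/j\}$. The non-separating sub-actions form $\bigcup_{j\ge1}F_j$.

Given $u\in F_j$ and $0<r\le1$, put $v=u+(r/j)(u_*-u)$. Then $\|v-u\|\le r$ and $R_v\ge(r/j)R_{u_*}$. Since $|R_{v'}-R_v|\le2\|v'-v\|$, the open ball of radius $r/(2j^2)$ about $v$ misses $F_j$. ∎

## 3. Consequences of the closing property

The next two lemmas and Proposition 7(1) are variants of known results, in particular those of [STY]. We prove the forms we need.

**Lemma 5.** *The systems in (i) and (ii) satisfy (E).*

*Proof.* (i) There is $\xi_1>0$ such that each $x$ has a $\lambda$-Lipschitz inverse branch on $\bar B(Tx,\xi_1)$ sending $Tx$ to $x$ [PU, Chapter 4]. Take $\varepsilon_0=(1-\lambda)\xi_1$. The branch at $x_i$ maps $\bar B(x_{i+1},\lambda\xi_1)$ into $\bar B(x_i,\lambda\xi_1)$, so the composition of the branches around the cycle has a fixed point $y$.

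The distances $a_i=d(x_i,T^iy)$ satisfy $a_i\le\lambda(e_i+a_{i+1})$. Hence $a_i\le\sum_{j\ge0}\lambda^{j+1}e_{i+j}$, which gives (E) with $\rho=\sqrt\lambda$.

(ii) We use two standard facts; see [Pi, Chapter 1] and [KH, §6.4].

* **(S)** There is $L_0$ such that, for all small $\varepsilon$, every bi-infinite $\varepsilon$-pseudo-orbit in $X$ is $L_0\varepsilon$-shadowed by an orbit in $X$.
* **(X)** There are $C_0,\xi>0$ and $\lambda<1$ such that, if $d(T^jy,T^jz)\le\eta\le\xi$ for $|j|\le m$, then $d(y,z)\le C_0\lambda^m\eta$.

Take $\varepsilon_0$ small, with $2L_0\varepsilon_0\le\xi$. We may assume that some jump is non-zero. Let $y$ shadow the periodically extended cycle. Since $T^ny$ shadows it too, (X) gives $T^ny=y$.

Choose $m\ge1$ with $C_0\lambda^m\le1/4$. Put
$$\rho=2^{-1/m},\qquad a_i=d(x_i,T^iy),\qquad b_i=\max_j\rho^{|j|}e_{i+j},\qquad M=\max_i a_i/b_i .$$
For $|j|\le m$ we have $e_{i+j}\le b_{i+j}\le2b_i$.

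Extend $x_{i-m},\dots,x_{i+m}$ by true orbits in both directions. By (S), this segment is $2L_0b_i$-shadowed by an orbit. That orbit stays $\xi$-close to the orbit of $y$ at these times, so (X) gives
$$a_i\le2L_0b_i+\tfrac14(2L_0b_i+2Mb_i).$$
Hence $M\le5L_0$, which is (E). ∎

Assume (E) for the rest of this section. With $K_1=K(1+\rho)/(1-\rho)$, it gives
$$\max_i d(x_i,T^iy)\le K\max_ie_i,\qquad\sum_id(x_i,T^iy)\le K_1J(\gamma).\tag{3}$$

**Lemma 6.** *For each $r>0$ there is $C_r$ with the following property. Given any cycle $\gamma$ and any set $I$ of its indices, there are a set of indices $I'\supset I$ and points $(y_i)_{i\notin I'}$ such that:*

* *the family $(y_i)_{i\notin I'}$ splits into complete periodic orbits, with repetitions allowed;*
* *$d(x_i,y_i)\le r$ for all $i\notin I'$;*
* *$|I'|+\sum_{i\notin I'}d(x_i,y_i)\le C_r\big(|I|+J(\gamma)\big)$.*

*Proof.* Put $\varepsilon=\min\{\varepsilon_0,r/K\}$, and partition $X$ into $N$ cells of diameter at most $\varepsilon/2$. Let $I_1=I\cup\{i:e_i>\varepsilon/2\}$, so that $|I_1|\le|I|+2J(\gamma)/\varepsilon$. If $I_1=\emptyset$, apply (3) to $\gamma$.

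Otherwise, start with $I'=I_1$. The complement of $I_1$ consists of at most $|I_1|$ arcs. In such an arc $[a,b]$, let $q$ be the last index for which $x_q$ lies in the cell of $x_a$. Add $q$ to $I'$, keep the block $[a,q)$ if it is non-empty, and repeat on $[q+1,b]$.

Each step exhausts a cell, so each arc takes at most $N$ steps. Thus $|I'|\le(N+1)|I_1|$, and there are at most $N|I_1|$ blocks.

Closing a block into a cycle increases its last jump by at most $\varepsilon/2$. The resulting cycles have all jumps at most $\varepsilon$, and the sum of all their jumps is at most $J(\gamma)+\varepsilon N|I_1|$. Apply (3) to each of them. ∎

**Proposition 7.** *Assume (E), and let $A$ be Lipschitz.*

1. *If $f$ is Lipschitz and $f(O)\ge0$ for all periodic orbits, then $f\ge u\circ T-u$ for some Lipschitz $u$. In particular, $\operatorname{Sub}(A)\ne\emptyset$.*
2. *For any $u_0\in\operatorname{Sub}(A)$, we have $Z=\Omega(A)$ and $\Delta_A\le C\delta$.*
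3. *If $T$ is Lipschitz, then $R_u\le C_u\Delta_A$ for every $u\in\operatorname{Sub}(A)$, and $\delta\le C\Delta_A$.*

*Proof.* 1. Lemma 6 with $I=\emptyset$ and $r=1$ gives $f(\gamma)\ge-C\|f\|J(\gamma)$ for every cycle. Apply Lemma 1. The last assertion is the case $f=A-\bar A$.

2. Let $\gamma$ be a cycle with $x_0=x$ and $S(\gamma)\le\varepsilon_0$, and let $y$ be given by (E). By (3), $d(x,y)\le K_1S(\gamma)$ and
$$0\le\sum_{i<n}(A-\bar A)(T^iy)\le R_{u_0}(\gamma)+\big(\operatorname{Lip}(u_0)+K_1\operatorname{Lip}(A)\big)J(\gamma)\le CS(\gamma).$$
This gives $Z\subset\Omega(A)$, and hence equality. It also gives $\Delta_A\le C\delta$ wherever $\delta<\varepsilon_0$. Since $Z\neq\emptyset$, periodic orbits exist and $\Delta_A$ is bounded. So the inequality holds everywhere after increasing $C$.

3. For every periodic orbit, $R_u(O)=(A-\bar A)(O)$. Since $R_u\ge0$,
$$R_u(x)\le\operatorname{Lip}(R_u)\,d(x,O)+(A-\bar A)(O).$$
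This proves the first bound. Its constant is uniform for $u\in\mathcal B$, so Proposition 3(1) gives the second. ∎

**Theorem C(1)** now follows from Propositions 3 and 7 and Lemma 4.

## 4. Proof of Theorem A

Part 1 follows from Propositions 3(1) and 7. Since $\Delta_A\circ T\le\max\{1,\operatorname{Lip}(T)\}\Delta_A$, we have $T\Omega\subset\Omega$. The function $\Delta_A$ is 1-Lipschitz and vanishes on $\Omega$, so there is $C_*\ge1$ with
$$C_*^{-1}\Delta_A\le\delta\le C_*\Delta_A\le C_*\,d(\cdot,\Omega).\tag{4}$$

**Localization.** Fix $r>0$. Put $P=P_r(\Omega)$ and $\varphi=d(\cdot,\Omega\cup P)$. We claim that
$$\varphi(\gamma)\le C\,S(\gamma)\qquad\text{for all cycles,}\tag{5}$$
with $C$ independent of $\gamma$.

Let $I=\{i:d(x_i,\Omega)\ge r/2\}$. The separating sub-action $u_*$ of Proposition 3 has $R_{u_*}\ge m>0$ on the compact set $\{d(\cdot,\Omega)\ge r/2\}$. By (1), $|I|\le S(\gamma)/m$.

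Apply Lemma 6 with $r/2$. The resulting periodic orbits lie within distance $r$ of $\Omega$, so every $y_i$ belongs to $\Omega\cup P$. Therefore
$$\varphi(\gamma)\le|I'|\operatorname{diam}X+\sum_{i\notin I'}d(x_i,y_i)\le C\,S(\gamma),$$
which proves (5).

**Part 3.** If $P=\emptyset$, then $\varphi=d(\cdot,\Omega)$. Apply (2) and (5).

**Part 2.** We may assume that $D(\Omega)<\infty$. Given $\kappa>1+D(\Omega)$, choose $r$ and $s$ with $\overline{\dim}_BP<s<\kappa-1$. Let
$$F=\{x:\ 16C_*\varphi(x)<\delta(x)\}.$$
Outside $F$ we have $\delta^\kappa\le16C_*t_0^{\kappa-1}\varphi$. By (5),
$$\sum_{i:\,x_i\notin F}\delta(x_i)^\kappa\le C\,S(\gamma).$$

Now let $x\in F\cap E_k$. By (4), $\varphi(x)<d(x,\Omega)$, so $d(x,P)=\varphi(x)<t_k/8$. Cover $P$ by at most $Ct_k^{-s}$ sets of diameter at most $t_k/4$. Their $t_k/8$-neighbourhoods cover $F\cap E_k$ and have diameter at most $t_k/2$. Lemma 2 gives
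$$\sum_{i:\,x_i\in F}\delta(x_i)^\kappa\le\sum_{k\ge1}(2t_k)^\kappa\cdot2Ct_k^{-s-1}\,S(\gamma)\le C'S(\gamma),$$
because $\kappa>1+s$.

Adding the two estimates and using (2) and (4), we obtain $u_\kappa\in\mathcal B$ with $R_{u_\kappa}\ge c_\kappa\Delta_A^\kappa$.

Take a strictly decreasing sequence $\kappa_j\to1+D(\Omega)$, and put $v=\sum_{j\ge1}2^{-j}u_{\kappa_j}\in\mathcal B$. Then $R_v\ge2^{-j}R_{u_{\kappa_j}}$ for every $j$. Since $\Delta_A$ is bounded, $v$ satisfies the required bound for all $\kappa>1+D(\Omega)$. So does $(1-t)u+tv$, for every $u\in\operatorname{Sub}(A)$ and $0<t\le1$. These sub-actions are dense.

**Part 4.** Let $\xi,\lambda$ be the constants in (i) or in (X), and fix $h'>h(\Omega)$. For some $n$, there is an $(n,\xi/4)$-spanning set $G$ for $\Omega$ with $|G|\le e^{nh'}$. For small $r$, the set $G$ is $(n,\xi/2)$-spanning for $\{d(\cdot,\Omega)\le r\}$.

In case (i), assign to each $x\in P_r(\Omega)$ elements of $G$ that track $x,T^nx,\dots,T^{(k-1)n}x$. This divides $P_r(\Omega)$ into at most $e^{knh'}$ classes, each of diameter at most $\xi\lambda^{kn-1}$. Hence $D(\Omega)\le h'/\log(1/\lambda)$.

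In case (ii), use the times $-kn,\dots,(k-1)n$. There are at most $e^{2knh'}$ classes, each of diameter at most $C_0\xi\lambda^{kn-1}$. Hence $D(\Omega)\le2h'/\log(1/\lambda)$.

Let $h'$ decrease to $h(\Omega)$. ∎

## 5. Proof of Theorem B

Here $X$ is given by a transition matrix and $T$ is the shift. Write $Y=\Omega(A_0)$, and let $B_0$ be the defect of a Lipschitz separating sub-action for $A_0$. Then $B_0\ge0$ is Lipschitz and vanishes exactly on $Y$. It has the same periodic sums as $A_0-\bar A_0$, so $\Delta_{B_0}=\Delta_{A_0}$.

We use three standard facts about an irreducible subshift of finite type $W$; see [LM, Chapter 4].

* Every proper subshift of $W$ has entropy strictly less than $h(W)$.
* In a strongly connected graph presenting $W$ as an edge shift, the number $M_\ell$ of closed paths of length $\ell$ at a given vertex satisfies $\limsup\ell^{-1}\log M_\ell=h(W)$.
* Counting cylinders gives $\overline{\dim}_BW=h(W)/\log(1/\lambda)$.

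### Step 1. Finite-type approximations

For $m\ge2$, let $Y_m\subset X$ consist of the sequences all of whose $m$-words occur in $Y$. Equivalently, the orbit stays in $\{d(\cdot,Y)\le\lambda^m\}$.

The subshift $Y_m$ is presented by the graph whose vertices are the $(m-1)$-words of $Y$ and whose edges are its $m$-words. Each strongly connected component of this graph that contains an edge defines an irreducible subshift of finite type. We call it a *component* of $Y_m$, and say it is *external* if it is not contained in $Y$.

Every $Y_m$ has an external component. Indeed, $\Delta_{B_0}=0$ on $Y$, so each point of $Y$ is approached by periodic orbits $O$ with $B_0(O)\to0$. Since $B_0$ has a positive lower bound outside any neighbourhood of $Y$, these orbits eventually lie in $Y_m$. Hence $Y$ is contained in the union of the components of $Y_m$. If none were external, $Y$ would equal this union and would be of finite type.

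Let $h_m$ be the largest entropy of an external component of $Y_m$. In such a component, any word can be joined, within a periodic point, to a word not occurring in $Y$. So $P_{\lambda^m}(Y)$ is a dense subset of the union of the external components. It follows that $h_m$ is non-increasing and
$$D:=D(Y)=\frac{h_*}{\log(1/\lambda)},\qquad\text{where }h_*=\lim_m h_m.\tag{6}$$

Given $m$, choose $m'>m$ so large that every external component of $Y_m$ has an $m'$-word not occurring in $Y$. Let $W'$ be an external component of $Y_{m'}$ with entropy $h_{m'}$. Being irreducible, it lies in a component $W$ of $Y_m$, which is necessarily external.

All $m'$-words of $W'$ occur in $Y$, so $W'\subsetneq W$ and $h_{m'}<h(W)\le h_m$. Since $m$ was arbitrary,
$$h_m>h_*\qquad\text{for every }m.\tag{7}$$

We can now prove the last sentence of the theorem. If $Y$ is any irreducible subshift, every word of $Y$ recurs within some point of $Y$, so $\Omega(d(\cdot,Y))=Y$. If $Y$ is not of finite type, then $Y_m$ is a single external component. Moreover,
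$$h(Y)\le h(Y_m)\le m^{-1}\log\#\{m\text{-words of }Y\}\longrightarrow h(Y),$$
so $h_*=h(Y)$.

### Step 2. Long, well-separated periodic orbits

**Claim.** *For every $r>0$ there are $r'\in(0,r]$, periodic orbits $O^{(t)}\subset\{r'\le d(\cdot,Y)\le r\}$, and positive numbers $g^{(t)}\to0$, such that distinct points of $O^{(t)}$ are at least $g^{(t)}$ apart and*
$$|O^{(t)}|\,\big(g^{(t)}\big)^{D}\longrightarrow\infty .$$

Choose $m$ with $\lambda^m\le r$, and take $m',W,W'$ as in Step 1. Let $\Gamma'\subset\Gamma$ be the strongly connected graphs whose edges are the $m'$-words of $W'$ and of $W$, respectively. Choose an edge $w$ of $\Gamma$ that is not a word of $Y$. It is not an edge of $\Gamma'$.

Fix a vertex $v$ of $\Gamma'$. Taking shortest paths to and from $w$, we obtain a closed path $\beta$ at $v$ in $\Gamma$ that uses $w$ exactly once.

By (7), we can choose $h'$ with $h_*<h'<h(W')$. For a suitable $\ell$, there are distinct closed paths $\alpha_1,\dots,\alpha_M$ of length $\ell$ at $v$ in $\Gamma'$, with
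$$M\ge e^{h'q},\qquad q=\ell+|\beta| .$$

Take a de Bruijn sequence of order $t$ on $M$ letters. This is a cyclic word of length $M^t$ in which every word of length $t$ occurs exactly once. Replace each letter $j$ by the block $\beta\alpha_j$. We get a closed path of length $qM^t$, and hence a periodic orbit $O^{(t)}\subset W$.

The edge $w$ occurs exactly once in every $q$ consecutive edges. Thus every point of $O^{(t)}$ is at distance at least $r'=\lambda^{q+m'}$ from $Y$.

Any $(t+1)q$ consecutive edges determine their position in the closed path. Indeed, the occurrences of $w$ determine the position modulo $q$, and the first $t$ complete blocks then determine the position in the de Bruijn sequence.

Consequently $|O^{(t)}|=qM^t$, and distinct points of $O^{(t)}$ are at least $g^{(t)}=\lambda^{(t+1)q+m'}$ apart. By (6),
$$|O^{(t)}|\big(g^{(t)}\big)^D\ge\exp\big(h'qt-h_*((t+1)q+m')\big)\longrightarrow\infty .$$
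This proves the claim.

### Step 3. The potential

Put $r_1=1$. Given $r_k$, let $r_k'$ be given by the claim, and put $r_{k+1}=r_k'/2$. Then $r_k\to0$, and the compact set
$$Q_k=\{r_k'\le d(\cdot,Y)\le r_k\}$$
is at distance at least $r_k'/2$ from every other $Q_j$.

By the claim, we can choose a $g_k$-separated periodic orbit $O_k\subset Q_k$, of period $N_k$, with $N_kg_k^D\ge k$. We can also take $g_k$ so small that
$$3g_k\le r_k'/2,\qquad kg_k\le\min_{Q_k}\psi,\qquad B_0\ge2g_k\ \text{ on }\{d(\cdot,Q_k)\le g_k\}.$$
Put $a_k=g_k/N_k$ and define
$$A(x)=\min\Big\{B_0(x),\ \inf_k\big[a_k+d(x,O_k)\big]\Big\}.$$

This function is Lipschitz and satisfies $0\le A\le B_0$. It vanishes exactly on $Y$, because the orbits $O_k$ accumulate only on $Y$. Hence $\bar A=0$, the function $u_0=0$ is a sub-action, and $\Omega(A)\subset Y$. Also $\Delta_A\le\Delta_{B_0}=0$ on $Y$, so $\Omega(A)=Y$.

If $d(x,O_k)\le g_k$, then $a_k+d(x,O_k)\le2g_k$, while all other terms in the definition of $A(x)$ are at least $2g_k$. Thus
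$$A(x)=a_k+d(x,O_k)\qquad\text{whenever }d(x,O_k)\le g_k.\tag{8}$$

### Step 4. A lower bound for the cost of cycles through $O_k$

Let $L=1/\lambda$, a Lipschitz constant for $T$, and let $c=1/(2L+2)$. We show that $\delta\ge cg_k$ on $O_k$, where $\delta$ is defined using $u_0=0$.

Suppose that a cycle $\gamma$ of length $n$, with $x_0=x\in O_k$, has $S(\gamma)<cg_k$. We prove by induction that $d(x_i,T^ix)<cg_k$ for $0\le i\le n$. This is clear for $i=0$. If it holds for $i$, then
$$d(x_{i+1},T^{i+1}x)\le e_i+L\,d(x_i,T^ix)<g_k/2 .$$
So $T^{i+1}x$ is the point of $O_k$ nearest to $x_{i+1}$. By (8),
$$d(x_{i+1},T^{i+1}x)\le A(x_{i+1})\le S(\gamma)<cg_k,$$
which completes the induction.

At $i=n$ we get $d(x,T^nx)<g_k$. Hence $T^nx=x$ and $n\ge N_k$. But then (8) gives $S(\gamma)\ge na_k\ge g_k$, a contradiction.

By (4), it follows that $\Delta_A\ge c'g_k$ on $O_k$, with $c'>0$ independent of $k$.

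Finally, let $u$ be any function with $R_u\ge0$. Then $R_u(O_k)=A(O_k)=g_k$, so some $z_k\in O_k$ has $R_u(z_k)\le g_k/N_k$. Therefore
$$\frac{R_u(z_k)}{\Delta_A(z_k)^{1+D}}\le\frac{C}{N_kg_k^D}\le\frac Ck,\qquad\frac{R_u(z_k)}{\psi(z_k)}\le\frac1k .$$
This proves Theorem B. ∎

## 6. Proof of Theorem C, parts 2 and 3

Let $\mathcal U$ be the set of $u\in\operatorname{Sub}(A)$ with $R_u\ge c\,d(\cdot,\Omega)$ for some $c>0$. Its elements are separating.

**The set $\mathcal U$ is open.** For $u,v\in\operatorname{Sub}(A)$, the function $R_u-R_v$ vanishes on $\Omega$. Hence
$$|R_u-R_v|\le(1+\operatorname{Lip}(T))\,\|u-v\|\,d(\cdot,\Omega),$$
which proves openness.

**There are no other interior points.** Let $u\notin\mathcal U$ be separating, put $R=R_u$, and fix $\varepsilon>0$. There are points $x_k\notin\Omega$ with $R(x_k)=o(d(x_k,\Omega))$.

As in Ekeland's variational principle, let $p_k$ minimize $R+\varepsilon\,d(\cdot,x_k)$ on $X$. Then $R(p_k)+\varepsilon d(p_k,x_k)\le R(x_k)$, so $d(p_k,\Omega)/d(x_k,\Omega)\to1$. Thus $p_k\notin\Omega$ for large $k$, and
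$$R(p_k)=o(d(p_k,\Omega)).$$

Minimality and the triangle inequality give $R\ge R(p_k)-\varepsilon\,d(\cdot,p_k)$. So the function
$$w_k=\max\{0,\ R(p_k)-\varepsilon\,d(\cdot,p_k)\}$$
satisfies $0\le w_k\le R$ and $\|w_k\|\le\varepsilon+o(1)$. It follows that
$$R_{u-w_k}=R-w_k+w_k\circ T\ge0,\qquad R_{u-w_k}(p_k)=w_k(Tp_k).$$

We claim that $w_k(Tp_k)=0$ for all large $k$. Otherwise, along a subsequence,
$$d(p_k,Tp_k)<R(p_k)/\varepsilon=o(d(p_k,\Omega)).$$
Property (E), applied to cycles of length one, gives fixed points $y_k$ with $d(y_k,p_k)=o(d(p_k,\Omega))$. Then $y_k\notin\Omega$ for large $k$, so $0<R(y_k)\to0$. This is impossible, since there are finitely many fixed points.

Thus, for large $k$, $u-w_k$ is a non-separating sub-action within distance $2\varepsilon$ of $u$. The interior is therefore exactly $\mathcal U$.

**The dichotomy.** If $u\in\mathcal U$, summing over periodic orbits gives the inequality in (a). Conversely, that inequality gives $\mathcal U\ne\emptyset$, by Proposition 7(1) applied to $A-\bar A-c\,d(\cdot,\Omega)$.

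If $v\in\mathcal U$, then $(1-t)u+tv\in\mathcal U$ for all $u\in\operatorname{Sub}(A)$ and $0<t\le1$. So $\mathcal U$ is dense whenever it is non-empty.

If $\mathcal U=\emptyset$, the non-separating sub-actions are dense. Each closed set $\{u:R_u\ge\psi/j\text{ on }X\setminus\Omega\}$ consists of separating sub-actions, and so is nowhere dense. Taking the union over $j$ gives (b).

**Part 3.** If $Y$ is of finite type, then $Y_m=Y$ for large $m$, so $P_r(Y)=\emptyset$ for small $r$. Theorem A(3) then gives (a). If $Y$ is not of finite type, Theorem B with $\psi=d(\cdot,Y)$ gives a potential with $\mathcal U=\emptyset$. ∎

## 7. Proof of Theorem D

Replacing $A$ by the defect of a sub-action preserves both the Walters property and the Aubry set, and translates the set of sub-actions. So we may assume that $A\ge0$ and $\bar A=0$. Then $u_0=0$ is a Lipschitz sub-action for every compatible metric. We construct such a metric for which $Z=\Omega(A)$.

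Fix $\varepsilon>0$ and put $\eta_0=1$. For each $k\ge1$ in turn, choose $\zeta_k>0$ such that:

* $\zeta_k\le\min\{2^{-k}\varepsilon,\ \eta_{k-1}/4\}$;
* $d(x,y)\le\zeta_k$ implies $d(Tx,Ty)\le\eta_{k-1}/4$;
* sums of $A$ along $\zeta_k$-close orbit segments differ by at most $2^{-k-1}\varepsilon$.

Then choose $0<\eta_k\le\eta_{k-1}/2$ so that (G) holds with accuracy $\zeta_k$ for jumps of size at most $2\eta_k$. Define
$$\omega_\varepsilon(t)=\sum_{k\ge1}\frac{\min\{1,t/\eta_k\}}{k(k+1)} .$$
This function is continuous, concave, non-decreasing and at most $1$. It vanishes only at $0$, and $\omega_\varepsilon(\eta_k)\ge1/k$.

**Claim.** *If the jumps of a sequence $x_0,\dots,x_n$ satisfy $\sum_{i<n}\omega_\varepsilon(e_i)<1$, then there is $y$ with*
$$d(x_i,T^iy)\le\varepsilon\quad(0\le i\le n),\qquad\Big|\sum_{i<n}\big[A(x_i)-A(T^iy)\big]\Big|\le\varepsilon .$$

Rank the $n$ jumps from largest to smallest. The jump of rank $k$ is less than $\eta_k$, since otherwise the first $k$ jumps would contribute at least $1$ to the sum.

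Remove the jumps in the order $k=n,n-1,\dots,1$. At step $k$, use (G) to replace the two orbit segments adjacent to the jump of rank $k$ by a single one. This moves each point by at most $\zeta_k$, changes the sum of $A$ by at most $2^{-k}\varepsilon$, and changes each remaining jump by at most $\eta_{k-1}/2$.

When its turn comes, the jump of rank $k$ has size at most
$$\eta_k+\sum_{j>k}\eta_{j-1}/2\le2\eta_k .$$
So every step is permitted. Summing the errors proves the claim.

Now use the compatible metric
$$d'(x,y)=\sum_{j\ge1}2^{-j}\omega_{1/j}(d(x,y)).$$
Let $x\in Z$, where $Z$ is defined using $d'$ and $u_0=0$. For every $j$ there is a cycle through $x$ of $d'$-cost less than $2^{-j}$. Its $d$-jumps satisfy $\sum_i\omega_{1/j}(e_i)<1$. The claim gives $y$ and $n\ge1$ with
$$d(x,y)\le1/j,\qquad d(x,T^ny)\le1/j,\qquad0\le\sum_{i<n}A(T^iy)\le2^{-j}+1/j .$$
Hence $x\in\Omega(A)$, and so $Z=\Omega(A)$.

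Proposition 3(2) now gives a separating sub-action. Lemma 4, applied in $C(X)$, gives the σ-porosity. ∎

## References

[Be] P. Bernard, *Smooth critical sub-solutions of the Hamilton–Jacobi equation*, Math. Res. Lett. 14 (2007).

[B1] T. Bousch, *La condition de Walters*, Ann. Sci. École Norm. Sup. 34 (2001).

[B2] T. Bousch, *Le lemme de Mañé–Conze–Guivarc'h pour les systèmes amphidynamiques rectifiables*, Ann. Fac. Sci. Toulouse Math. 20 (2011).

[FP] A. Fathi, P. Pageault, *Aubry–Mather theory for homeomorphisms*, Ergodic Theory Dynam. Systems 35 (2015).

[FS] A. Fathi, A. Siconolfi, *Existence of $C^1$ critical subsolutions of the Hamilton–Jacobi equation*, Invent. Math. 155 (2004).

[Ga] E. Garibaldi, *Ergodic Optimization in the Expanding Case*, Springer, 2017.

[GLT] E. Garibaldi, A. O. Lopes, Ph. Thieullen, *On calibrated and separating sub-actions*, Bull. Braz. Math. Soc. 40 (2009), 577–602.

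[JZ] O. Jenkinson, H. Zhao, *Sharpness of the Dini condition in Livšic's theorem and the Mañé lemma*, arXiv:2611.38520.

[JZZ] O. Jenkinson, Y. Zhang, H. Zhao, *The convergence-divergence criterion for the Mañé cohomology lemma and Livšic theorem*, arXiv:2610.32484.

[KH] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.

[LM] D. Lind, B. Marcus, *An Introduction to Symbolic Dynamics and Coding*, Cambridge University Press, 1995.

[Lo] A. O. Lopes, *Ergodic optimization and ground states: a brief introduction*, arXiv:2605.13342.

[LMST] A. O. Lopes, J. Mohr, R. R. Souza, Ph. Thieullen, *Negative entropy, zero temperature and stationary Markov chains on the interval*, arXiv:0806.1012.

[Pi] S. Yu. Pilyugin, *Shadowing in Dynamical Systems*, Lecture Notes in Math. 1706, Springer, 1999.

[PU] F. Przytycki, M. Urbański, *Conformal Fractals: Ergodic Theory Methods*, Cambridge University Press, 2010.

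[STY] X. Su, Ph. Thieullen, W. Yu, *Lipschitz sub-actions for locally maximal hyperbolic sets of a $C^1$ map*, arXiv:2107.08776.

[YH] G. Yuan, B. R. Hunt, *Optimal orbits of hyperbolic systems*, Nonlinearity 12 (1999).

[Za] M. Zavidovique, *Strict sub-solutions and Mañé potential in discrete weak KAM theory*, arXiv:0905.0615.
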